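\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Optimal exponents for spectral measures]{Optimal exponents for the modulus of continuity of spectral measures in substitution dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bufetov and Solomyak proved that almost every suspension flow over a substitution has H\"older spectral measures when the Perron--Frobenius eigenvalue $\theta$ has a conjugate outside the unit circle. We find the best exponent for $\alpha$-H\"older observables, up to an error exponentially small in $1/\alpha$, in terms of the Mahler measure of $\theta$. In the borderline case, when $\theta$ is a Salem number of degree $d$, we find the exponent exactly. For almost every flow the modulus of continuity is $(\log 1/r)^{-\alpha(d-2)+o(1)}$ on compact sets of nonzero frequencies if $\alpha\le1/2$, and $(\log 1/r)^{-\alpha(d-2)/2+o(1)}$ on half-lines if $\alpha\le1$. We also compute the Hausdorff dimension of the exceptional sets. For pseudo-Anosov maps with a Salem stretch factor and $\alpha<2/(d-2)$, we determine the rate of weak mixing of the translation flow up to a constant factor.
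\end{abstract}

\maketitle

\section{Introduction}

A primitive substitution, together with a roof vector assigning a length to each letter, defines a uniquely ergodic flow. Let $\theta$ be the Perron--Frobenius eigenvalue of the substitution matrix, and suppose for now that the characteristic polynomial is irreducible, of degree $d$. If $\theta$ is a Pisot number, none of these flows is weakly mixing. Otherwise almost all of them are \cite{CS}.

Bufetov and Solomyak \cite[Theorem 4.1]{BS14} made this quantitative when $\theta$ has a conjugate outside the unit circle. For almost every roof vector, the spectral measures $\sigma_a$ of the letters satisfy $\sigma_a([\om-r,\om+r])\le Cr^\gamma$ for some $\gamma>0$, uniformly on compact sets of nonzero frequencies. The estimate was later made uniform in $\om$ \cite{BS18} and extended to translation flows, interval exchanges and tilings \cite{Fo,BS21,AFS,Tr}. These works do not give the best exponent.

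The remaining case, that of a Salem number, was left open in \cite{BS14}, both for typical and for self-similar flows. H\"older bounds hold there at algebraic frequencies, but not with a uniform exponent \cite{MM,BMS}. The strongest uniform bounds in the literature are due to Marshall-Maldonado and Solomyak \cite{MMS}. They obtain a modulus slightly worse than a negative power of $\log\log(1/r)$ for almost every roof, and one of $\log^*$ type for the self-similar roof. They also show that no roof has a H\"older modulus, and suggest that the truth may be log-H\"older. Power-logarithmic rates are known for two other borderline systems: exchanges of rotation class \cite{AFS} and the Chacon map \cite{Moll}.

Our purpose is to find the correct exponents. Let $\Om_\alpha(J,r)$ be the supremum of $\sigma_f([\om-r,\om+r])$ over $\om\in J$ and over mean-zero observables $f$ of $\alpha$-H\"older norm at most one. The norm, defined in Section 2, is finite for the indicator functions of the letters.

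The first result, Theorem \ref{th-holder}, sharpens the theorem of Bufetov and Solomyak under its own hypothesis. If $M$ is the Mahler measure of $\theta$, then for almost every roof and every compact interval $J\subset(0,\infty)$,
\begin{equation}\label{intro1}
r^{\gamma+o(1)}\le\Om_\alpha(J,r)\le r^{\gamma-O(e^{-c/\alpha})},\qquad
\gamma=2\alpha\Bigl(1-\frac{\log\theta}{\log M}\Bigr).
\end{equation}
The second and main result, Theorem \ref{th-salem}, concerns the Salem case, where $M=\theta$. For almost every roof,
\begin{align*}
\Om_\alpha(J,r)&=(\log 1/r)^{-\alpha(d-2)+o(1)}&&(0<\alpha\le 1/2),\\
\Om_\alpha([1,\infty),r)&=(\log 1/r)^{-\alpha(d-2)/2+o(1)}&&(0<\alpha\le 1).
\end{align*}
In particular, the measures $\sigma_a$ are log-H\"older away from zero with every exponent below $(d-2)/2$, and this threshold is optimal for Lipschitz observables. In degree four we also obtain the exact rate of weak mixing. Theorem \ref{th-dim} shows that, for $0\le\beta<d-2$, the roofs with exponent at most $\alpha\beta$ on $J$ form a set of Hausdorff dimension exactly $1+\beta$. The third result, Theorem \ref{th-pA}, concerns specific flows. If a pseudo-Anosov map has a Salem stretch factor of degree $d$ and $\alpha<2/(d-2)$, the rate of weak mixing of its translation flow on $C^\alpha$ is $(\log R)^{-\alpha(d-2)/2}$, up to a constant factor.

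We use the matrix Riesz products of \cite{BS14} and the lattice digit expansions of \cite{BS21,BMS,MMS}. In those papers the matrix product is bounded by a scalar product, and bad frequencies are counted by the Erd\H{o}s--Kahane argument. For the exact exponents we have to keep the cancellation inside the matrices. The key step is Proposition \ref{prop-cover}, a covering estimate for the large values of the product, proved with the large sieve. The matching lower bounds come from approximate eigenfunctions.

Some questions are not settled here. The small gap in \eqref{intro1} remains. Our lower bounds concern classes of observables and do not give the exact exponent of an individual $\sigma_a$. For self-similar flows we treat only the Salem case on surfaces.

Section 2 introduces the matrix products, and Section 3 compares them with spectral measures from above and from below. Section 4 treats the H\"older case, Section 5 the Salem case, and Section 6 pseudo-Anosov maps.

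\section{Suspension flows and matrix Riesz products}

\subsection{Roof vectors.}
Let $\zeta$ be a primitive aperiodic substitution on $\{1,\dots,m\}$. Let $S_{ab}$ be the number of letters $a$ in $\zeta(b)$, and put $A=S^t$. Fix positive vectors with $Au=\theta u$, $S\lambda=\theta\lambda$ and $\langle\lambda,u\rangle=1$. Then
\begin{equation}\label{PF}
(S^n)_{ab}=\theta^n\lambda_au_b+O(\vartheta^n)
\end{equation}
for any $\vartheta$ exceeding the moduli of the other eigenvalues. For a word $w$ and $x\in\R^m$, let $|w|_x$ be the sum of $x_a$ over the letters $a$ of $w$. Thus $|\zeta(w)|_x=|w|_{Ax}$.

Let $P$ be the minimal polynomial of $\theta$, with roots $\theta_1=\theta,\theta_2,\dots,\theta_d$, and let $M=\prod_l\max(1,|\theta_l|)$. We assume that $\theta$ is not a Pisot number. The space $V=\ker P(A)$ is rational and has dimension $d$. In the irreducible setting of \cite[Section 4]{BS14} it is all of $\R^m$. Let $x^{(1)},\dots,x^{(d)}$ be the coordinates of $x\in V$ in an eigenbasis that starts with $u$ and is closed under complex conjugation. Put $|x|=\max_l|x^{(l)}|$. A \emph{box with sides} $b_l$ is a translate of $\{x\in V:|x^{(l)}|\le b_l\text{ for all }l\}$. Rescaling a roof vector only rescales time, so we take roof vectors in
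$$\Sigma=\{s\in V:\ s>0,\ s^{(1)}=1\},$$
equipped with $(d-1)$-dimensional Lebesgue measure. The self-similar roof is $s=u$.

It suffices to work in a fixed compact set $U\subset\Sigma$. The constants $c,C$ and those implied by $\lesssim$, $\asymp$, $O(\cdot)$ may depend on $\zeta$, on $U$ and on fixed parameters such as $\alpha,\eta,J$.

A word $w$ with first letter $a$ is a \emph{return word} if $wa$ occurs in the subshift. Let
$$\Lambda=\{x\in V:\ |w|_x\in\Z\text{ for all return words }w\}.$$
Then $\Lambda\supset V\cap\Z^m$, and $A\Lambda\subset\Lambda$ because $\zeta$ maps return words to return words. The subspace of $V$ on which all these forms vanish is rational, invariant and misses $u$, so it is zero. Hence $\Lambda$ is a lattice. We write $\equiv$ for congruence modulo $\Lambda$, and $\|x\|=\dist(x,\Lambda)$.

For nonzero $p\in\Lambda$ the lattice vectors $p,Ap,\dots,A^{d-1}p$ are independent, since $P$ is irreducible. Their determinant is a fixed multiple of $\prod_lp^{(l)}$. This gives the Liouville inequality
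\begin{equation}\label{Liou}
\prod_l|p^{(l)}|\ge c\qquad(p\in\Lambda\setminus\{0\}).
\end{equation}
In the same way $\prod_l|z_l|\ge c$ for every nonzero form $z(x)=\sum_lz_lx^{(l)}$ in the dual lattice $\Lambda^*$.

\subsection{Observables.}
We view the suspension flow as the translation flow $h_t\T=\T-t$ on tilings of $\R$ by labelled half-open intervals of lengths $s_a$. Let $\mu$ be its invariant probability measure. By recognizability \cite{Mo}, every tiling is uniquely partitioned into \emph{supertiles} of level $j$, corresponding to the words $\zeta^j(a)$. The one containing the origin is determined by the tiling in $(-C\theta^j,C\theta^j)$. Supertiles of level $j$ and type $a$ have length $\asymp\theta^j$ and density $\theta^{-j}\lambda_a$.

For $0<\alpha\le1$ and a Borel function $f$, let $\|f\|_\alpha$ be the least $K$ such that $|f|\le K$ and
\begin{align*}
|f(\T)-f(\T')|&\le KR^{-\alpha}&&\text{if $\T$ and $\T'$ agree on $(-R,R)$},\\
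|f(h_t\T)-f(\T)|&\le K|t|^{\alpha}&&\text{if $0$ and $t$ lie in the same tile of $\T$}.
\end{align*}
This class contains the $\alpha$-H\"older functions for the usual tiling metric. It also contains the indicator of the event that the origin lies in a tile of type $a$, whose spectral measure is $\sigma_a$.

Write $e(t)=e^{2\pi\mathrm{i}t}$ and $B(\om,r)=[\om-r,\om+r]$. Define $\sigma_f$ by $\langle f\circ h_t,f\rangle=\int e(\om t)\,d\sigma_f(\om)$, and put
$$\Om_\alpha(J,r)=\sup\Bigl\{\sigma_f(B(\om,r)):\ \om\in J,\ \|f\|_\alpha\le1,\ \int f\,d\mu=0\Bigr\}.$$
We say that $J$ has \emph{type} $\nu=1$ if it is a nondegenerate compact interval in $(0,\infty)$, and \emph{type} $\nu=2$ if $J=[b,\infty)$ with $b>0$. Negative frequencies are covered by complex conjugation.

The choice $J=\R$ measures the rate of weak mixing, because
\begin{equation}\label{QWM}
\sup_{\|g\|_2\le1}\frac1R\int_0^R|\langle f\circ h_t,g\rangle|^2dt\asymp\sup_{\om\in\R}\sigma_f(B(\om,1/R)).
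\end{equation}
The upper bound is the Strichartz--Last inequality \cite{La}. For the lower bound, let $g$ be the normalized spectral projection of $f$ to an interval of length $1/(10R)$. Note also that $f\mapsto\sup_{\om\in J}\sigma_f(B(\om,r))^{1/2}$ is a seminorm. By the uniform boundedness principle, our lower bounds on $\Om_\alpha$ therefore also exclude better exponents with constants depending on $f$.

\subsection{Matrix products.}
For a word $w$, let $\Phi_a(w,x)=\sum e(-|w'|_x)$, summed over the prefixes $w'$ of $w$ that are followed by $a$. The matrices $\Pi_n(x)=(\Phi_a(\zeta^n(b),x))_{b,a}$ satisfy $\Pi_{n+n'}(x)=\Pi_{n'}(A^nx)\Pi_n(x)$. These are the Riesz products of \cite{BS14}. We measure them by
$$\Psi_n(x)=\theta^{-n}\max_b\,u_b^{-1}\sum_a|\Phi_a(\zeta^n(b),x)|\,u_a\qquad(x\in V).$$
This is $\theta^{-n}$ times an operator norm, so
\begin{equation}\label{submult}
\Psi_n\le1,\qquad\Psi_{n+n'}(x)\le\Psi_n(x)\Psi_{n'}(A^nx).
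\end{equation}
Two occurrences of a letter are separated by a return word, so $\Psi_n$ is $\Lambda$-periodic. The next lemma is a vector form of \cite[Proposition 4.4]{BS14}, as in \cite{BMS}.

\begin{lemma}\label{lem-prod}
$\Psi_n(x)\le C\exp\bigl(-c\sum_{i<n}\|A^ix\|^2\bigr)$.
\end{lemma}

\begin{proof}
Choose finitely many return words that define $\Lambda$. Then $\dist(|w|_x,\Z)\gtrsim\|x\|$ for one of them. Choose $n_0$ so that every $\zeta^{n_0}(b)$ contains each of these words followed by its first letter. Every row of $\Pi_{n_0}(x)$ then has an entry containing two terms whose phases differ by $|w|_x$. Hence $\Psi_{n_0}(x)\le1-c\|x\|^2$. Now use \eqref{submult} and $\|Ax\|\le\theta\|x\|$.
\end{proof}

Choose a position in $\zeta^n(b)$ at random, giving probability $u_a/(\theta^nu_b)$ to each occurrence of $a$. Let $w$ be the prefix preceding this position, and let $Z(x)=|w|_x$. The Markov structure used below goes back to \cite{DT}; see \cite{BBH} for its use with eigenvalues of modulus one.

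\begin{lemma}\label{lem-prefix}
For $x\in V$ and $q\ge1$,
$$|Z(x)|\lesssim\sum_{i<n}|A^ix|,\qquad
\E|Z(x)-\E Z(x)|^q\le C_q\Bigl(\sum_{i<n}|A^ix|^2\Bigr)^{q/2}.$$
\end{lemma}

\begin{proof}
Write $w=\zeta^{n-1}(w_{n-1})\cdots\zeta(w_1)w_0$, where $w_ib_i$ is a prefix of $\zeta(b_{i+1})$ and $b_n=b$. Then $Z(x)=\sum_i|w_i|_{A^ix}$, which gives the first bound. The pairs $(w_i,b_i)$, read from $i=n-1$ down to $0$, form a Markov chain with transition probabilities $u_{b_i}/(\theta u_{b_{i+1}})$. By primitivity the chain forgets its past exponentially fast. So revealing the $i$-th pair changes the conditional expectation of $Z(x)$ by $O(\sum_{i'\le i}e^{-c(i-i')}|A^{i'}x|)$. The squares of these bounds add up to $O(\sum_i|A^ix|^2)$, and the Azuma--Hoeffding inequality applies.
\end{proof}

Since $\Psi_n(x)\ge|\E e(-Z(x))|$, the lemma gives a constant $c_0>0$ such that
\begin{equation}\label{large}
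\sum_{i<n}|A^ix|^2\le c_0\quad\Longrightarrow\quad\Psi_n(x)\ge1/2.
\end{equation}
Its first bound gives
\begin{equation}\label{lip}
|\Psi_n(x)-\Psi_n(y)|\lesssim\sum_{i<n}|A^i(x-y)|.
\end{equation}

Finally, given $x\in V$, choose $y_i\equiv A^ix$ with $|y_i|=\|A^ix\|$. Fix $\rho\in(0,1)$ such that $2\theta\rho<|p|$ for all nonzero $p\in\Lambda$. Call a time $i$ \emph{quiet} if $|y_i|<\rho$. At a quiet time we have $y_{i+1}=Ay_i$.

\section{Two-sided estimates of spectral measures}

\subsection{Estimates from above.}

\begin{prop}\label{prop-upper}
Let $0<\alpha<1$ and $\|f\|_\alpha\le1$, and let $j_0\ge0$ be an integer. Assume one of the following:

{\bf (a)} $j_0=0$ or $|\om|\ge\theta^{j_0}$;

{\bf (b)} $|\om|\le\theta^{-j_0}$, $\int f\,d\mu=0$, and all eigenvalues of $S$ other than $\theta$ have modulus less than $\theta^{1-\alpha}$.

\noindent Then for $r\le\theta^{-N}$,
\begin{equation}\label{up1}
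\sigma_f(B(\om,r))^{1/2}\lesssim\sum_{n=0}^N\theta^{n-N}\Bigl(\theta^{-\alpha n}+\sum_{j_0\le j\le n}\theta^{-\alpha j}\Psi_{n-j}(A^j\om s)\Bigr).
\end{equation}
In particular, for $r\le\theta^{-3n}$,
\begin{equation}\label{up2}
\sigma_f(B(\om,r))^{1/2}\lesssim\theta^{-\alpha n}+\sum_{j_0\le j\le n}\theta^{-\alpha j}\Psi_n(A^j\om s).
\end{equation}
\end{prop}

\begin{proof}
For an interval $Q$ write $I_Q(f)=\int_Qe(-\om t)f(h_t\T)\,dt$. By the Fej\'er kernel estimate (\cite{Hof}, \cite[Lemma 4.3]{BS14}),
$$\sigma_f(B(\om,r))^{1/2}\lesssim R^{-1}\sup_\T|I_{[0,R]}(f)|,\qquad R=\theta^N/2.$$
Up to a set of length $O(1)$, the interval $[0,R]$ is a union of $O(1)$ supertiles of each level $n\le N$. So it suffices to bound $\theta^{-n}|I_Q(f)|$ by the bracket in \eqref{up1} when $Q$ is a supertile of level $n$. Let $b$ be its type.

For each $j$ and $a$, fix a tiling $\T_{j,a}$ in which a supertile of level $j$ and type $a$ starts at $0$. Put $g_j(\T)=f(h_t\T_{j,a})$ if the origin of $\T$ lies in such a supertile, at distance $t$ from its left end. At distance $R'$ from the nearer end we have $|f-g_j|\le\min(2,R'^{-\alpha})$. Hence the integrals of $|f-g_j|$ and of $|g_j-g_{j-1}|$ over a supertile of level $j$ are $O(\theta^{(1-\alpha)j})$. Here $g_{-1}=0$.

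We claim that
\begin{equation}\label{claim}
|I_Q(f)|\lesssim\theta^{(1-\alpha)n}\qquad\text{if }n\le j_0.
\end{equation}
In case (a) this holds because the integral over each tile is $O(\min(1,|\om|^{-\alpha}))$. In case (b), first let $\om=0$ and let $n$ be arbitrary. Let $c_{j,a}$ be the integral of $g_j-g_{j-1}$ over a supertile of level $j$ and type $a$. Then \eqref{PF}, with $\vartheta<\theta^{1-\alpha}$, gives
$$I_Q(g_n)=\sum_{j\le n}\sum_a(S^{n-j})_{ab}\,c_{j,a}=\theta^nu_b\int g_n\,d\mu+O(\theta^{(1-\alpha)n}).$$
Also $\int g_n\,d\mu=O(\theta^{-\alpha n})$, since $f$ has mean zero. So the untwisted integral of $f$ over any interval of length $O(\theta^n)$ is $O(\theta^{(1-\alpha)n})$. Integration by parts proves \eqref{claim}, because $|\om|\theta^n\le1$.

For $n\ge j_0$, write $f=g_{j_0}+\sum_{j_0<j\le n}(g_j-g_{j-1})+(f-g_n)$. The last term contributes $O(\theta^{(1-\alpha)n})$. Each of the others depends only on the type of, and the position in, the supertile of some level $j$. Its twisted integral over that supertile is $O(\theta^{(1-\alpha)j})$; for $g_{j_0}$ this is \eqref{claim}. Its contribution to $|I_Q(f)|$ is therefore
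$$\lesssim\theta^{(1-\alpha)j}\sum_a|\Phi_a(\zeta^{n-j}(b),A^j\om s)|\lesssim\theta^{n-\alpha j}\Psi_{n-j}(A^j\om s).$$
This proves \eqref{up1}. To get \eqref{up2}, take $N=3n$, bound the terms with outer index below $2n$ trivially, and use that $\Psi_n$ is non-increasing in $n$.
\end{proof}

For $\om\in J$ we always take $j_0=0$ if $\nu=1$, and $j_0=\max(0,\lfloor\log_\theta\om\rfloor)$ if $\nu=2$. The $j$-th term then involves only frequencies in
$$J_j:=\begin{cases}J,&\nu=1,\\ J\cap[0,\theta^{j+1}],&\nu=2.\end{cases}$$

\begin{lemma}\label{lem-meas}
Let $G$ be a union of $K$ boxes with sides $b_l$, where $b_1\le b_l\le1$. The set of $s\in U$ such that $A^j\om s\in G+\Lambda$ for some $\om\in J_j$ has measure $O(\theta^{\nu j}Kb_2\cdots b_d)$.
\end{lemma}

\begin{proof}
Let $G'$ be obtained by enlarging the boxes by a constant factor. For such $s$ and $\om$ we have $A^j\om's\in G'+\Lambda$ whenever $\om\le\om'\le\om+b_1\theta^{-j}$. The map $(\om',s)\mapsto\om's$ has Jacobian $\asymp\om'^{\,d-1}$, and $A$ preserves Haar measure on $V/\Lambda$. So for $t\ge\min J$, the pairs $(\om',s)\in[t,2t]\times U$ with $A^j\om's\in G'+\Lambda$ have measure $O(tKb_1\cdots b_d)$. Sum over dyadic $t\lesssim\theta^{(\nu-1)j}$ and divide by $b_1\theta^{-j}$.
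\end{proof}

\subsection{Estimates from below.}

\begin{lemma}\label{lem-test}
Let $0<\alpha\le1$, $\om\in J$ and $\om\lesssim\theta^j$. If $\Psi_n(A^j\om s)\ge1/2$ and $n$ is large, then $\Om_\alpha(J,C\theta^{-n-j})\gtrsim\theta^{-2\alpha j}$.
\end{lemma}

\begin{proof}
Choose $a,b$ with $|\Phi_a(\zeta^n(b),A^j\om s)|\gtrsim\theta^n$. Let $L$ be the length of a supertile of level $j$ and type $a$. Fix a smooth function $\psi$ with support in $(0,1)$ and integral one. Put $f(\T)=e(\om t)\psi(t/L)$ if the origin lies in such a supertile, at distance $t$ from its left end, and $f(\T)=0$ otherwise. Then $f$ is bounded, and $\|f\|_\alpha\lesssim\theta^{\alpha j}$ by recognizability. On every supertile $Q$ of level $n+j$ and type $b$,
$$|I_Q(f)|=L\,|\Phi_a(\zeta^n(b),A^j\om s)|\gtrsim\theta^{n+j}.$$
Let $R=c\theta^{n+j}$ and $F=R^{-1}\int_0^Re(-\om t)f\circ h_t\,dt$. Then $I_Q(F)=I_Q(f)+O(R)$, so $|I_Q(F)|\gtrsim\theta^{n+j}$ if $c$ is small. These supertiles occupy a proportion of the line that is bounded below. Hence $\|F\|_2\ge\|F\|_1\gtrsim1$. On the other hand, for any $K>0$,
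$$\|F\|_2^2=\int\Bigl(\frac{\sin\pi R(\tau-\om)}{\pi R(\tau-\om)}\Bigr)^2d\sigma_f(\tau)\le\sigma_f(B(\om,K/R))+K^{-2}\|f\|_2^2.$$
For a large constant $K$ we get $\sigma_f(B(\om,K/R))\gtrsim1$. Subtracting the mean of $f$ changes $\sigma_f$ only at $0$. Dividing by the norm completes the proof.
\end{proof}

Let $k$ be the number of conjugates of $\theta$ on the unit circle, and put
$$H_n=\prod_{l\ge2}\Bigl(\sum_{i<n}|\theta_l|^{2i}\Bigr)^{1/2}\asymp(M/\theta)^nn^{k/2}.$$

\begin{prop}\label{prop-lower}
Let $J$ have type $\nu$, and let $n,j$ be large. For all $s\in U$ outside a set of measure $O(\theta^{-\nu j}H_n\log(\theta^jH_n))$, there are $\om\in J_j$ and $y\equiv A^j\om s$ with
$$y^{(1)}=0,\qquad\sum_{i<n}|A^iy|^2\le c_0.$$
Consequently $\Om_\alpha(J,C\theta^{-n-j})\gtrsim\theta^{-2\alpha j}$. For $s=u$ the same conclusions hold whenever $\theta^{\nu j}\ge CH_n$.
\end{prop}

\begin{proof}
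Put $b_l=c(\sum_{i<n}|\theta_l|^{2i})^{-1/2}$ with $c$ small, and note that $|J_j|\asymp\theta^{(\nu-1)j}$. Consider the symmetric convex body
$$\mathcal K=\{tA^js+y:\ |t|\le|J_j|/2,\ y^{(1)}=0,\ |y^{(l)}|\le b_l\text{ for }l\ge2\}.$$
Suppose that $\mathcal K+\Lambda=V$. Applying this to $\om_0A^js$, where $\om_0$ is the midpoint of $J_j$, gives $\om$ and $y$. The bound on $\Om_\alpha$ then follows from \eqref{large} and Lemma \ref{lem-test}.

If $\mathcal K+\Lambda\ne V$, the transference theorem \cite[Chapter XI]{Ca} provides a nonzero $z\in\Lambda^*$ that is bounded on $\mathcal K$ by a constant depending only on $d$. Thus
\begin{equation}\label{dual}
|z(A^js)|\lesssim|J_j|^{-1},\qquad|z_l|\lesssim b_l^{-1}\quad(l\ge2).
\end{equation}
For $s=u$ this gives $\prod_l|z_l|\lesssim\theta^{-\nu j}H_n$. That contradicts the Liouville inequality if $\theta^{\nu j}\ge CH_n$.

For general $s$, put $R(z)=\max_l|\theta_l^jz_l|$. Then $R(z)\gtrsim1$, because $z\circ A^j\in\Lambda^*\setminus\{0\}$, and $R(z)\lesssim\theta^jH_n$ by \eqref{dual}. For a given $z$, the first inequality in \eqref{dual} holds on a subset of $U$ of measure $O(1/(|J_j|R(z)))$.

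By the Liouville inequality, a box of volume $v$ centred at $0$ contains $O(v)$ nonzero points of $\Lambda^*$. Indeed, it contains none if $v$ is small. Otherwise it can be cut along the first coordinate into $O(v)$ pieces, each containing at most one point. So there are $O(R\theta^{-j}H_n)$ relevant forms with $R(z)\le R$. Summing over dyadic $R$ gives the stated measure.
\end{proof}

\section{The H\"older exponent for almost every suspension flow}

\begin{theorem}\label{th-holder}
Suppose that $\theta$ has another conjugate outside the unit circle. There are $c,C>0$, depending only on $\zeta$, with the following property. Let $0<\alpha<1$, let $J$ have type $\nu$, and put
$$\gamma=2\alpha\,\frac{\log(M/\theta)}{\log(M\theta^{\nu-1})}\,.$$
Then for almost every $s\in\Sigma$, as $r\to0$,
$$r^{\gamma+o(1)}\le\Om_\alpha(J,r)\le r^{\gamma-Ce^{-c/\alpha}}.$$
\end{theorem}

For small $\alpha$ the last exponent is positive, so the theorem contains \cite[Theorem 4.1]{BS14}. Here and in Theorem \ref{th-salem}, one null set serves for all $J$, since $\Om_\alpha$ is monotone in $J$. The upper bound uses a weighted form of the Erd\H{o}s--Kahane count.

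\begin{prop}\label{prop-EK}
Let $q\ge1$ and $\eps_q=Ce^{-cq}$, with suitable $c,C$ depending only on $\zeta$. The set $\{\Psi_n\ge\delta\}$ is covered modulo $\Lambda$ by $O_q(\delta^{-q}e^{\eps_qn})$ boxes with sides $\max(1,|\theta_l|)^{-n}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{th-holder}]
Define $q\ge1/\alpha$ by $\theta^{\alpha q}=M\theta^{\nu-1}$, so that $(\theta/M)^{1/q}=\theta^{-\gamma/2}$. By Proposition \ref{prop-EK} and Lemma \ref{lem-meas}, the set of $s\in U$ for which $\Psi_{n-j}(A^j\om s)\ge\delta$ for some $\om\in J_j$ has measure
$$\lesssim\theta^{\nu j}(\theta/M)^{n-j}\delta^{-q}e^{\eps_qn}=\bigl(\theta^{\alpha j-\gamma n/2}/\delta\bigr)^qe^{\eps_qn}.$$
Take $\delta=\theta^{\alpha j-\gamma n/2}e^{2\eps_qn}$. These measures are then summable over $0\le j\le n<\infty$. By the Borel--Cantelli lemma, for almost every $s$ and all large $n$ the bracket in \eqref{up1} is $O(n\theta^{-\gamma n/2}e^{2\eps_qn})$, uniformly in $\om\in J$. Since $\gamma<2$, the upper bound follows.

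For the lower bound, choose $j=j(n)$ with $\theta^{\nu j}\asymp n^3H_n$. The exceptional sets of Proposition \ref{prop-lower} have measure $O(n^{-2})$. So for almost every $s$ and all large $n$ we have $\Om_\alpha(J,C\theta^{-n-j})\gtrsim\theta^{-2\alpha j}$. It remains to note that $2\alpha j/(n+j)\to\gamma$ and that $\Om_\alpha$ is monotone in $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-EK}]
The digits $Ay_i-y_{i+1}$, $0\le i<n$, lie in a fixed finite subset of $\Lambda$ and vanish at quiet times. If $x$ and $x'$ have the same digits, then $A^n(y_0-y_0')=y_n-y_n'$. So one digit sequence confines $y_0$ to $O(1)$ boxes. If $F$ digits are nonzero, then $\Psi_n(x)\le Ce^{-cF}$ by Lemma \ref{lem-prod}. Every sequence arising from $\{\Psi_n\ge\delta\}$ thus satisfies $e^{-cqF}\ge(\delta/C)^q$. The sum of $e^{-cqF}$ over all digit sequences is at most $(1+Ce^{-cq})^n$.
\end{proof}

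\section{The exact exponent in the Salem case}

From now on $\theta$ is a Salem number. Its other conjugates are $\theta^{-1}$ and $k=d-2\ge2$ numbers of modulus one. Write
$$x=x^+u+x^0+x^-v,$$
where $Av=\theta^{-1}v$ and $x^0$ lies in the $k$-dimensional invariant subspace $V^0$ on which $A$ is an isometry. Since $\theta$ is a unit, $A\Lambda=\Lambda$.

\begin{theorem}\label{th-salem}
Let $\theta$ be a Salem number of degree $d$.

{\bf (i)} If $J$ has type $\nu$ and $0<\alpha\le\nu/2$, then for almost every $s\in\Sigma$,
$$\Om_\alpha(J,r)=(\log1/r)^{-\alpha(d-2)/\nu+o(1)}\qquad(r\to0).$$

{\bf (ii)} Suppose that the characteristic polynomial of $S$ is irreducible, and let $0<\alpha\le1$. Then for almost every $s\in\Sigma$,
$$\Om_\alpha(\R,r)\le(\log1/r)^{-\alpha+o(1)},$$
with equality if $d=4$.
\end{theorem}

By \eqref{QWM}, part (ii) gives the exact rate of weak mixing of almost every flow in degree four. For $d\ge6$ we do not know whether the bound in (ii) is optimal. The next theorem is a sharp counterpart of \cite[Theorem 4.2]{BS14}.

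\begin{theorem}\label{th-dim}
Let $\theta$ be a Salem number of degree $d$, let $J$ have type $1$, and let $0<\alpha\le1/2$. Put
$$\kappa(s)=\liminf_{r\to0}\frac{-\log\Om_\alpha(J,r)}{\log\log(1/r)}\,.$$
Then $\dim_H\{s\in\Sigma:\kappa(s)\le\alpha\beta\}=1+\beta$ for $0\le\beta<d-2$.
\end{theorem}

In particular, the roofs with no log-H\"older modulus form a set of dimension one in the $(d-1)$-dimensional set $\Sigma$. Both theorems rest on the following proposition. Let
$$\mathcal B_n=\{x:\ |x^+|\le\theta^{-n},\ |x^0|\le n^{-1/2},\ |x^-|\le1\}.$$

\begin{prop}\label{prop-cover}
Fix $D,\eta>0$. For large $n$ and $\delta\ge n^{-D}$, the set $\{\Psi_n\ge\delta\}$ is covered modulo $\Lambda$ by at most $n^\eta\delta^{-2}$ translates of $\mathcal B_n$.
\end{prop}

We derive the theorems first.

\begin{proof}[Proof of Theorem \ref{th-salem}]
Let $n$ run through the powers of $2$, which suffices by monotonicity in $r$. Fix a small $\eta>0$.

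For the lower bound in (i), take $\theta^{\nu j}\asymp n^{k/2+\eta}$. The exceptional sets of Proposition \ref{prop-lower} have measure $O(n^{-\eta}\log n)$, which is summable. So for almost every $s$ and all large $n$,
$$\Om_\alpha(J,C\theta^{-n-j})\gtrsim n^{-\alpha(k+2\eta)/\nu}.$$
Since $\eta$ is arbitrary, the lower bound follows.

For the upper bounds we may assume $\alpha<1$. The case $\alpha=1$ follows because $\|f\|_\alpha\lesssim\|f\|_1$. Put $L_n=\lceil k\alpha^{-1}\log_\theta n\rceil$. By \eqref{up2}, for $r\le\theta^{-3n}$,
\begin{equation}\label{up3}
\sigma_f(B(\om,r))^{1/2}\lesssim n^{-k}+\sum_{j_0\le j\le L_n}\theta^{-\alpha j}\Psi_n(A^j\om s).
\end{equation}
Let $W=\theta^{\nu j}n^{-k/2}$. Apply Proposition \ref{prop-cover} with $\delta=n^\eta W^{1/2}$, and then Lemma \ref{lem-meas}. Outside a set of roofs of measure $O(n^{-\eta})$ we obtain
\begin{equation}\label{W}
\Psi_n(A^j\om s)\le n^\eta\min(1,W)^{1/2}\qquad\text{for all }\om\in J_j.
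\end{equation}
For almost every $s$ this holds for all large $n$ and all $j\le L_n$. Since $\alpha/\nu\le1/2$, we have $\min(1,W)^{1/2}\le W^{\alpha/\nu}$. So each term of the sum in \eqref{up3} is at most $n^{\eta-\alpha k/(2\nu)}$. This proves (i).

For (ii) and for the next proof we need a more precise form of Lemma \ref{lem-meas}. Let $G$ be a union of $K$ translates of $\mathcal B_n$, and let $\theta^{-j}\lesssim t\lesssim1$. We claim that
\begin{equation}\label{balls}
\begin{gathered}
\{s^0:\ s\in U,\ A^j\om s\in G+\Lambda\text{ for some }\om\asymp t\}\\
\text{is covered by $O(Kt\theta^j)$ balls of radius $O(t^{-1}n^{-1/2})$.}
\end{gathered}
\end{equation}
Indeed, the points $A^j\om s$ have first coordinate $O(t\theta^j)$, and their other coordinates are bounded. So they meet $O(t\theta^j)$ lattice translates of each box. Each translate determines $\om$ up to $O(\theta^{-n})$ and $\om s^0$ up to $O(n^{-1/2})$. This proves \eqref{balls}.

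Frequencies $|\om|\ge1$ are covered by (i), since $k\ge2$. For $|\om|<1$ we use case (b) of Proposition \ref{prop-upper}, which applies by irreducibility. If $|\om|\le\theta^{-L_n-1}$, take $j_0=L_n+1$, so that the sum in \eqref{up3} is empty. Otherwise choose $j_0$ with $\theta^{-j_0-1}<|\om|\le\theta^{-j_0}$. For $j\ge j_0$, the set in \eqref{balls} has measure
$$\lesssim K\theta^{j-j_0}(\theta^{j_0}n^{-1/2})^k\le K(\theta^jn^{-1/2})^k.$$
So for almost every $s$, all large $n$ and all $j_0\le j\le L_n$, the bound in \eqref{W} holds at these frequencies with $W=(\theta^jn^{-1/2})^k$. As $\min(1,W)^{1/2}\le W^{\alpha/k}$, each term in \eqref{up3} is at most $n^{\eta-\alpha/2}$. This gives the upper bound in (ii). For $d=4$ the lower bound follows from (i) with $\nu=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-dim}]
Again $n$ runs through the powers of $2$. Let $\beta<\beta'<k$. Consider the roofs $s\in U$ such that
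$$\Psi_n(A^j\om s)^2\ge\theta^jn^{-\beta'/2}\quad\text{for some $\om\in J$ and $j\le L_n$}.$$
By Proposition \ref{prop-cover} and \eqref{balls}, their components $s^0$ are covered by $n^{\beta'/2+o(1)}$ balls of radius $O(n^{-1/2})$. The points of $V^0$ covered for infinitely many $n$ form a set of dimension at most $\beta'$. If $s^0$ is outside this set, the right side of \eqref{up3} is $O(n^{-\alpha\beta'/2}\log n)$ for large $n$, so $\kappa(s)\ge\alpha\beta'$. The coordinate $s^-$ adds one to the dimension. Letting $\beta'\to\beta$ proves the upper bound.

For the lower bound, let $u+(O\times O')$ be a product neighbourhood of $u$ in $U$, where $O\subset V^0$ is a ball and $O'\subset\R v$ is an interval. Consider the finite sets
$$\mathcal P_n=\{p\in\Lambda:\ p^+\in J,\ |p^0|\le C,\ |p^-|\le Cn^{k/2+\eta}\}.$$
Take $\om$ and $y$ from Proposition \ref{prop-lower} with $\theta^j\asymp n^{k/2+\eta}$. Then $p=\om s-A^{-j}y$ belongs to $\mathcal P_n$ and satisfies $|s^0-p^0/p^+|\le Cn^{-1/2}$. So almost every point of $O$ lies in infinitely many of the balls with centres $p^0/p^+$, $p\in\mathcal P_n$, and radii $Cn^{-1/2}$.

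The mass transference principle \cite{BV} states that if the limsup of a sequence of balls with radii $r_i\to0$ has full measure in a ball $O\subset\R^k$, and $\tau>1$, then the limsup of the concentric balls with radii $r_i^\tau$ meets $O$ in a set of dimension at least $k/\tau$. For $\beta>0$ apply it with $\tau=(k+2\eta)/\beta$. Let $s^0$ be in the resulting set, and let $s^-v\in O'$ be arbitrary. For infinitely many $n$ there is $p\in\mathcal P_n$ such that, with $\om=p^+$, the coordinates of $\om s-p$ are
$$0,\qquad O(n^{-\tau/2}),\qquad O(n^{k/2+\eta}).$$
By \eqref{large}, $\Psi_{n'}(A^j\om s)\ge1/2$ for suitable $n'\asymp n^\tau$ and $\theta^j\asymp n^{k/2+\eta}$. Lemma \ref{lem-test} now gives $\kappa(s)\le\alpha(k+2\eta)/\tau=\alpha\beta$. The dimension is therefore at least $1+k/\tau$, which tends to $1+\beta$ as $\eta\to0$.

For $\beta=0$, take $s^0=p^0/p^+\in O$ with a single $p\in\Lambda$ such that $p^+\in J$. The same argument applies with $j$ fixed and $n'$ arbitrary. So $\kappa=0$ on a segment.
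\end{proof}

The proof of Proposition \ref{prop-cover} needs two lemmas. The first is a maximal large sieve inequality, proved by Gallagher's method \cite{Ga}.

\begin{lemma}\label{lem-sieve}
Fix $C_0>0$, and let $n\ge0$ and $\eps>0$. For $l\in\Z$, let $W(l)$ be the supremum of $\Psi_n(y)^2$ over $y$ with $|y|\le C_0$, $|y^0|\le\eps$ and $l\le\theta^ny^+\le l+1$. Put $W(l)=0$ if there is no such $y$. Then $\sum_lW(l)\lesssim(1+\eps\sqrt n)^k$.
\end{lemma}

\begin{proof}
We may assume $n\ge1$. Fix letters $a,b$ and write $y=\theta^{-n}\tau u+n^{-1/2}z+\xi v$ with $z\in V^0$. Up to a factor of modulus one, $\theta^{-n}\Phi_a(\zeta^n(b),y)$ equals
$$G(\tau,z,\xi)=\theta^{-n}\sum_we\bigl(-\tau\theta^{-n}|w|_u-\phi_w(z)-\xi|w|_v\bigr),$$
where $\phi_w(z)=n^{-1/2}(|w|_z-\E Z(z))$. The numbers $\theta^{-n}|w|_u$ are bounded and $c\theta^{-n}$-separated. By Lemma \ref{lem-prefix}, the numbers $|w|_v$ are bounded, and the linear forms $\phi_w$ satisfy $\sum_w(1+\|\phi_w\|)^{2d}\lesssim\theta^n$.

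For $\Delta$-separated frequencies $t_w$ we have the mean value inequality \cite{MV}
$$\int_{-T}^T\Bigl|\sum_wc_we(\tau t_w)\Bigr|^2d\tau\lesssim(T+\Delta^{-1})\sum_w|c_w|^2.$$
Hence every partial derivative $\partial G$ of order at most $d$ satisfies $\int_{|\tau|\le C\theta^n}|\partial G|^2d\tau\lesssim1$, uniformly in $(z,\xi)$. By the Sobolev inequality, the supremum of $|G|^2$ on a unit cube is at most a constant times the sum of the integrals of these $|\partial G|^2$ over the cube. The range of $(z,\xi)$ is covered by $O((1+\eps\sqrt n)^k)$ unit cubes. Summing over the cubes and over $a,b$ proves the lemma.
\end{proof}

The second lemma shows that the matrix product is small when the orbit leaves a neighbourhood of $\Lambda$ almost along $u$. The scalar bound of Lemma \ref{lem-prod} does not detect this.

\begin{lemma}\label{lem-exit}
If $\rho\le\theta^\ell|y^+|\le\theta\rho$, then $\Psi_{2\ell}(y)\lesssim e^{-c\ell}+\ell|y^0|+|y^-|$.
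\end{lemma}

\begin{proof}
By \eqref{lip} we may assume $y=\tau u$ with $|\tau|\asymp\theta^{-\ell}$. Realize $\zeta^{2\ell}(b)$ with tile lengths $u$, and cut it into supertiles of level $j=\lfloor\ell/2\rfloor$. By \eqref{PF}, each such supertile $Q$ contains $\lambda_a|Q|(1+O(e^{-c\ell}))$ tiles of type $a$. The function $e(-\tau t)$ varies by $O(\theta^{-\ell/2})$ on $Q$. Therefore
$$\Phi_a(\zeta^{2\ell}(b),\tau u)=\lambda_a\int_0^{\theta^{2\ell}u_b}e(-\tau t)\,dt+O(\theta^{2\ell}e^{-c\ell}),$$
and the integral is $O(\theta^\ell)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-cover}]
Let $\eta<1/2$. We prove the bound with $n^{k\eta}(\log n)^{O(1)}$ in place of $n^\eta$, which suffices because $\eta$ is arbitrary. Suppose that $\Psi_n(x)\ge\delta\ge n^{-D}$. By Lemma \ref{lem-prod}, $\sum_{i<n}|y_i|^2\lesssim\log n$. So only $O(\log n)$ times in $[0,n)$ are not quiet. Call a maximal interval of quiet times in $[0,n)$ a \emph{run}. As observed in \cite{MMS}, $|y_i^0|$ is constant along a run. On a run of length $L$ we therefore have
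\begin{equation}\label{run}
|y_i^0|^2\lesssim L^{-1}\log n.
\end{equation}

{\bf Step 1: there are boundedly many long runs.} Call a run \emph{long} if its length is at least $n^\eta$. Let $\ell=\lceil C\log n\rceil$ with $C$ large, and let $[t,t')$ be a long run with $t'+\ell\le n$. Then $y_i=A^{i-t}y_t$ for $t\le i\le t'$, and $\rho\le|y_{t'}|\le\theta\rho$. The components $y_{t'}^0$ and $y_{t'}^-$ are $o(1)$, so $\rho\le|y_{t'}^+|\le\theta\rho$. Moreover $|y_{t'-\ell}^-|\le\theta^{\ell-n^\eta}$. Lemma \ref{lem-exit} and \eqref{run} give
$$\Psi_{2\ell}(y_{t'-\ell})\le n^{-\eta/3}.$$
The windows $[t'-\ell,t'+\ell)$ of different long runs are disjoint, and at most one long run has $t'+\ell>n$. By \eqref{submult} there are at most $K=3D/\eta+1$ long runs.

{\bf Step 2: cutting the orbit.} Let $\mathcal G$ consist of $0$ and of the integers $\lfloor(1+\log^{-2}n)^l\rfloor\le2n$, $l\ge0$. It has $O(\log^3n)$ elements. For every integer $t\in[0,n]$ it has an element in $[t,t+t/\log^2n]$.

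Start with $T=n$. As long as $T>n^{2\eta}$, choose a run $[t,t')$ that meets $[0,T)$ in at least $cT/\log n$ points. Such a run exists, and it is long. Replace $T$ by the least $T'\in\mathcal G$ with $T'\ge t$. Then $T'<T$, and $T'$ belongs to the run. This run meets $[0,T')$ in at most $T'/\log^2n$ points, so the run chosen at the next step lies before it. By Step 1 the process stops after $h\le K$ steps.

We obtain times $0=T_0\le T_1<\dots<T_h<T_{h+1}=n$ with $T_1\le n^{2\eta}$. By \eqref{run},
\begin{equation}\label{eps}
|y_{T_i}^0|\le\eps_i:=C\,T_{i+1}^{-1/2}\log n\qquad(1\le i\le h).
\end{equation}
Put $\eps_0=C$ and $\Delta_i=T_{i+1}-T_i$. There are only $(\log n)^{O(K)}$ possible sequences $(T_i)$. Fix one of them.

{\bf Step 3: counting.} Attach to $x$ the labels
$$p_i=A^{\Delta_i}y_{T_i}-y_{T_{i+1}}\in\Lambda\qquad(0\le i\le h).$$
The components $p_i^0$ and $p_i^-$ are bounded. So $O(1)$ possible labels have $p_i^+$ in any given unit interval. For a possible label $p$, let $W_i(p)$ be the supremum of $\Psi_{\Delta_i}(y)^2$ over $y$ with
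$$|y|\le C,\qquad|y^0|\le\eps_i,\qquad|\theta^{\Delta_i}y^+-p^+|\le C.$$
Lemma \ref{lem-sieve} gives $\sum_pW_0(p)\lesssim n^{k\eta}$, and $\sum_pW_i(p)\lesssim\log^kn$ for $i\ge1$. By \eqref{submult}, the labels of $x$ satisfy $\prod_iW_i(p_i)\ge\delta^2$. Hence at most $\delta^{-2}n^{k\eta}(\log n)^{O(K)}$ sequences of labels occur.

Suppose that $x$ and $x'$ have the same labels. Then $A^{T_i}(y_0-y_0')=y_{T_i}-y_{T_i}'$ for $0\le i\le h+1$. Use this for $i=h+1$, for $i=h$ together with \eqref{eps}, and for $i=0$. The three components of $y_0-y_0'$ are respectively
$$O(\theta^{-n}),\qquad O(n^{-1/2}\log n),\qquad O(1).$$
So each sequence of labels confines $y_0$ to $O(\log^kn)$ translates of $\mathcal B_n$. This proves the proposition, and with it Theorems \ref{th-salem} and \ref{th-dim}.
\end{proof}

\section{Self-similar flows on surfaces}

Let $g$ be a pseudo-Anosov map of a closed orientable surface with orientable invariant foliations. Let $Y$ be the corresponding translation surface of area one, on which $g$ expands the vertical direction by $\theta$. Define $\Om^Y_\alpha$ in the same way as $\Om_\alpha$, using the vertical flow and the norm of $C^\alpha(Y)$ for the flat metric. Salem stretch factors are excluded in \cite[Corollary 5.4]{BS14}; they occur in every genus at least two \cite{Fa}.

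\begin{theorem}\label{th-pA}
Suppose that $\theta$ is a Salem number of degree $d$. If $J$ has type $\nu$ and $0<\alpha<\nu/(d-2)$, then
$$\Om_\alpha^Y(J,r)\asymp(\log1/r)^{-\alpha(d-2)/\nu}\qquad(r\to0).$$
The estimate for $\nu=2$ also holds with $J=\R$. Thus for $0<\alpha<2/(d-2)$ and large $R$,
$$\sup_{f,\varphi}\ \frac1R\int_0^R|\langle f\circ h_t,\varphi\rangle|^2dt\asymp(\log R)^{-\alpha(d-2)/2},$$
where $f$ has mean zero, $\|f\|_{C^\alpha}\le1$ and $\|\varphi\|_2\le1$.
\end{theorem}

We use Veech's description of $g$ \cite[Section 8]{Ve}. Replace $g$ by a power, which changes neither the flow nor $d$. There is then a horizontal segment $I\supset g(I)$ whose first return map is an interval exchange $\mathsf T$. It translates the subinterval $I_a$ by $v_a$, and the return time on $I_a$ is $u_a$. The itineraries of the intervals $g(I_a)$, up to their first return to $g(I)$, define a primitive aperiodic substitution $\zeta$. We have
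$$Au=\theta u,\qquad Av=\theta^{-1}v,\qquad|I_a|=\lambda_a.$$
In particular $v\in V$. The vertical flow is isomorphic to the suspension flow with roof $u$.

Supertiles of level $j$ correspond to crossings of rectangles of width $\asymp\theta^{-j}$ and height $\asymp\theta^j$. By recognizability, tilings that agree on $(-R,R)$ correspond to points at distance $O(1/R)$. Hence $\|f\|_\alpha\lesssim\|f\|_{C^\alpha}$.

\begin{prop}\label{prop-pA}
In this setting, for fixed $b>0$ and $0<\eta<1$, and all $|\tau|\ge b$,
$$\Psi_n(\tau u)\lesssim(|\tau|n^{-k/2})^{1-\eta}+n^{-1/2+\eta}.$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{th-pA}]
For $\om\in J_j$ we have $\theta^j\om\lesssim\theta^{\nu j}$. By \eqref{up2} and the proposition, for $\om\in J$ and $r\le\theta^{-3n}$,
$$\sigma_f(B(\om,r))^{1/2}\lesssim n^{-1/2+\eta}+\sum_{j\ge0}\theta^{-\alpha j}\min(1,\theta^{\nu j}n^{-k/2})^{1-\eta}.$$
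For small $\eta$ the terms increase geometrically until $\theta^{\nu j}\asymp n^{k/2}$, and then decrease geometrically. Since $\alpha k<\nu$, the right side is $O(n^{-\alpha k/(2\nu)})$.

To pass to $J=\R$, let $|\om|<1$. Suppose first that $1\le\theta^i|\om|<\theta$ for some $i\le n/2$, and use \eqref{up2} with $j_0=0$. The terms with $j\ge i$ are bounded as before. For $j<i$,
$$\Psi_n(A^j\om u)\le\Psi_{\lfloor n/2\rfloor}(\theta^i\om u)\lesssim n^{-1/2+\eta}.$$
For all smaller $|\om|$, case (b) of Proposition \ref{prop-upper}, with a smaller $\alpha$ if necessary, gives the bound $O(e^{-cn})$.

For the lower bound, apply Proposition \ref{prop-lower} with $s=u$ and $\theta^{\nu j}\asymp n^{k/2}$. The function $f$ in Lemma \ref{lem-test} is supported on one rectangle of width $\asymp\theta^{-j}$ and satisfies $\sigma_f(B(\om,r))\gtrsim1$. Multiply it by a smooth horizontal cutoff that vanishes near the vertical sides and equals one except within distance $c\theta^{-j}$ of them. This changes $\sigma_f(B(\om,r))^{1/2}$ by $O(\sqrt c)$, which is harmless for small $c$. The new function has gradient $O(\theta^j)$, so its $C^\alpha$ norm is $O(\theta^{\alpha j})$. This gives the lower bound. The last assertion follows from \eqref{QWM}.
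\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-pA}]
We first show that
\begin{equation}\label{enter}
\Psi_\ell(\xi v)\lesssim|\xi|^{-1}+(1+|\xi|)e^{-c\ell}.
\end{equation}
The word $\zeta^\ell(b')$ is the itinerary of a point $z\in g^\ell(I_{b'})$, and its prefix $w$ of length $i$ has $|w|_v=\mathsf T^iz-z$. So $|\Phi_a(\zeta^\ell(b'),\xi v)|$ is the modulus of the sum of $e(-\xi\mathsf T^iz)$ over the visits of this orbit segment to $I_a$. Let $j=\lfloor\ell/2\rfloor$. The floors of the towers over the intervals $g^j(I_{a'})$ partition $I$, and each floor lies in one of the $I_a$. A floor of the tower $a'$ has length $\theta^{-j}\lambda_{a'}$ and is visited exactly $(S^{\ell-j})_{a'b'}$ times. By \eqref{PF} the sum equals
$$\theta^\ell u_{b'}\int_{I_a}e(-\xi t)\,dt+O\bigl(\theta^\ell(e^{-c\ell}+|\xi|\theta^{-j})\bigr),$$
which proves \eqref{enter}.

Now let $x=\tau u$, let $n$ be large, and put $F=1+\sum_{i<n}|y_i|^2$. By Lemma \ref{lem-prod}, $\Psi_n(x)\lesssim e^{-cF}$, so we may assume $F\lesssim\log n$. There is a run $[t,t+L)$ with $L\gtrsim n/F$. On it,
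$$\eps:=|y_t^0|\lesssim Fn^{-1/2},\qquad|y_t^+|\le\theta^{1-L}.$$
Put $y=A^{-t}y_t\equiv x$. The lattice point $p=x-y$ has $|p^+|\asymp|\tau|$, $|p^0|=\eps$ and $p^-=-y^-$. By \eqref{Liou}, $|y^-|^{-1}\lesssim|\tau|\eps^k$.

Let $i\ge0$ be the least integer for which $\xi=\theta^{-i}y^-$ satisfies $|\xi|\le n$. Then $i\le t$ and $|\xi|^{-1}\lesssim|\tau|\eps^k+n^{-1}$. Take $\ell=\lceil C\log n\rceil\le L/2$ with $C$ large. By \eqref{submult}, \eqref{lip} and \eqref{enter},
\begin{align*}
\Psi_n(x)\le\Psi_\ell(A^iy)&\le\Psi_\ell(\xi v)+O(\ell\eps+\theta^{\ell-L})\\
&\lesssim F^k\bigl(|\tau|n^{-k/2}+n^{-1/2}\log n\bigr).
\end{align*}
Multiply this bound, raised to the power $1-\eta$, by the bound $\Psi_n(x)^\eta\lesssim e^{-c\eta F}$. Since $F^ke^{-c\eta F}$ is bounded, the proposition follows.
\end{proof}

\begin{remark}\rm
The surface enters the proposition only through \eqref{enter}. We do not know a substitute for that estimate for a general Salem substitution.
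\end{remark}

\end{document}
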